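\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\underline{1}}
\newcommand{\tOm}{\widetilde{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}%
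  \textbf{(\thepara)}\qquad}

\begin{document}
\title{Smoothing Quiver Varieties via the Euler Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann and van Straten proved that the toric Gorenstein singularity of a flag
quiver can be smoothed in codimension three, and they decided when the same is
true of the underlying Fano variety. We give a short proof of both results, in
which $T^1$ and $T^2$ are read off from a single exact sequence.
\end{abstract}
\maketitle

\section{Introduction}

\para
A flag quiver $Q$ determines a toric Fano variety $\PP_Q$ and its anticanonical
cone $X$. The basic examples are the toric degenerations of partial flag
manifolds studied in \cite{BCKS}. Suppose that $\dim\PP_Q\geq3$. The main theorem
of Altmann and van Straten \cite{AS} says that $X$ is always smoothable in
codimension three, and that $\PP_Q$ is so if and only if every simple knot of $Q$
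has a by-pass, cf.\ Definition \ref{def-simple}. In that case the deformation of
$X$ can be taken of degree $0$. We reprove this as Corollary \ref{cor-main}. The
four quivers of smaller dimension are treated in (\ref{small}).

The idea is to resolve the module $\tOm$ of reflexive differentials of $X$ by the
incidence matrix of the quiver:
\[
0\longrightarrow\tOm\longrightarrow\bigoplus_\alpha I_\alpha
\longrightarrow\bigoplus_v J_v\longrightarrow0 .
\]
Here $I_\alpha$ and $J_v$ are the ideals spanned by the flows through an arrow
$\alpha$ and a vertex $v$. They define toric, hence Cohen--Macaulay, subvarieties
of the Gorenstein variety $X$. Duality therefore computes the module $T^1_X$ of
first order deformations and the obstruction module $T^2_X$ in one step
(Theorem \ref{th-T}).

\para
The proof in \cite{AS}, which is the only earlier one known to us, rests on two
theorems of \cite{hodge}. The first expresses the graded pieces of $T^k_X$ by
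cohomological invariants of polytopes, and the second is a vanishing theorem for
these invariants. To apply them, one describes the faces of the quiver polytope by
stability conditions, classifies those of dimension at most three, finds all
Minkowski decomposable faces, and runs a ``cleaning'' procedure. The sequence above
replaces both theorems and all of these steps. We keep from \cite{AS} the plan of
showing that $T^2_X$ vanishes in the degrees generated by $T^1_X$, and the
observation that a double arrow between non-simple knots is the reason. No result
of \cite{AS} or \cite{hodge} is used. References to \cite{AS} follow the numbering
of the arXiv version.

Our sequence is a form of the toric Euler sequence of Batyrev and Cox \cite{BC}. On
a non-simplicial variety that sequence acquires a cokernel, see Perling and
Trautmann \cite{PT}. Christophersen and Kleppe \cite{CK} used such a cokernel to
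study first order deformations and rigidity of toric varieties. What we add is that
for a flag quiver it is the direct sum of the rings $\cO_X/J_v$. The depth argument
in Lemma \ref{lem-depth} is in the spirit of Schlessinger \cite{Sch}, and the use
of local triviality in Theorem \ref{th-converse} follows Petracci \cite{Pe}.

\para
In \S\ref{toric} we collect the standard facts on toric varieties that we need.
In \S\ref{flag} we introduce flag quivers and describe $X$ in small codimension by
counting arrows. The exact sequence and its consequences occupy \S\ref{deform}.

\section{Duality on toric singularities}\label{toric}

\para
Let $M$ be a lattice and $S$ the semigroup of lattice points of a pointed,
full-dimensional, rational polyhedral cone in $M_\R$. Put $A=\C[S]$ and
$X=\Spec A$. For $r\in S$, let $X_r=\{x^r\neq0\}$ and let $O_r$ be the closed torus
orbit of $X_r$. Every orbit has this form, and $O_r=O_s$ if and only if $r$ and $s$
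lie in the relative interior of the same face.

By theorems of Hochster and of Danilov and Stanley \cite[6.3.5]{BH}, every orbit
closure $Z\subseteq X$ is Cohen--Macaulay with canonical module
\[
\omega_Z=\bigoplus_{r\in S,\ \overline{O_r}=Z}\C\cdot x^r .
\]
This is the ideal of the toric boundary of $Z$. Assume that $\omega_X=x^eA$, so that
$X$ is Gorenstein. Duality for Cohen--Macaulay quotients then reads as follows.

\begin{theorem}[{\cite[3.3.7 and 3.3.10]{BH}; \cite{GW} for the grading}]
\label{th-dual}
For an orbit closure $Z\subseteq X$, the $M$-graded module $\Ext^j_A(\cO_Z,A)$ is
$x^{-e}\omega_Z$ if $j=\codim Z$, and zero otherwise.
\end{theorem}

\para\label{danilov}
Let $\tOm$ be the double dual of $\Omega_A$. By \cite[\S4]{Da}, it is the graded
submodule of $A\otimes M_\C$ whose piece of degree $r\in S$ is the linear span of
the smallest face containing $r$. Recall that $T^k_X=\Ext^k_A(\mathbb L,A)$, where
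$\mathbb L$ is the cotangent complex of $A$.

\begin{lemma}\label{lem-depth}
Assume that $X$ is smooth in codimension two and has only hypersurface
singularities outside a closed set of codimension at least four. Then
$T^k_X=\Ext^k_A(\tOm,A)$ for $k\leq2$.
\end{lemma}

\begin{proof}
Outside that closed set, $\mathbb L\to\Omega_A$ is a quasi-isomorphism and
$\Omega_A$ has projective dimension at most one. There $\Omega_A$ has depth at least
two at each singular prime, so it is reflexive. Hence the cone $K$ of
$\mathbb L\to\tOm$ has its cohomology in degrees $\leq0$, with support of codimension
at least four. As $A$ is Cohen--Macaulay, $\Ext^j_A(K,A)=0$ for $j\leq3$. Now apply
the long exact sequence.
\end{proof}

\section{Flag quivers and flows}\label{flag}

\para
A \emph{flag quiver} is a finite quiver $Q=(Q_0,Q_1)$ without oriented cycles such
that
\begin{itemize}
\item it has a single source $p^0$;
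\item each of its sinks $p^1,\dots,p^l$ has $m_i\geq2$ incoming arrows;
\item each remaining vertex, called a \emph{knot}, has as many incoming as outgoing
arrows.
\end{itemize}
The source emits $m=\sum m_i$ arrows. Let $\pi:\Z^{Q_1}\to\Z^{Q_0}$ send an arrow
to its tail minus its head, and put
\[
\theta=\pi(\one)=m[p^0]-\sum_i m_i[p^i],\qquad
M=\pi^{-1}(\Z\theta),\qquad S=M\cap\N^{Q_1}.
\]
An element $u\in M$ has \emph{height} $g$ if $\pi(u)=g\theta$. The elements of $S$
are called \emph{flows}. A flow of height $g$ is a sum of paths from the source to
the sinks, with $gm_i$ of them ending in $p^i$. Hence $A=\C[S]$ is generated in
height one. The varieties of \cite{AS} are
\[
X=\Spec A\qquad\text{and}\qquad\PP_Q=\Proj A .
\]
The interior points of $S$ are those of $\one+S$, so $X$ is Gorenstein with
$e=\one$.

Merging the two arrows at a knot of valence two does not change $S$. We therefore
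assume that $Q$ is \emph{tight}, i.e.\ that there are no such knots. Then every
vertex but the source receives at least two arrows, and every vertex but the sinks
emits at least two.

\begin{definition}\label{def-simple}
A knot $b$ of valence four is \emph{simple} if deleting its four arrows deprives no
other vertex of all its incoming or of all its outgoing arrows. Let
$R_b\in\N^{Q_1}$ be the sum of these four arrows. A \emph{by-pass} of $b$ is an
$R\in\N^{Q_1}$ which vanishes on them and satisfies $\pi(R)=\pi(R_b)$.
\end{definition}

These are the simple knots of \cite[Definition 26]{AS}. In the language of that
paper, a by-pass is a multipath which leads from the two predecessors of $b$ to its
two successors and avoids $b$.

\para\label{small}
We have $\dim\PP_Q=\#Q_1-\#Q_0+1=\sum_{v\neq p^0}(\operatorname{indeg}v-1)$. So
$\dim\PP_Q\leq2$ only for a double arrow, for two double arrows (in series, or both
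starting at $p^0$), and for a triple arrow. These quivers have no simple knots, and
$\PP_Q$ is the smooth variety $\PP^1$, $\PP^1\times\PP^1$ or $\PP^2$. Write
\[
q=z_{11}z_{22}-z_{12}z_{21}.
\]
In the first case $X$ is the surface singularity $A_1$, which is smoothable. In the
second it is $\{q=0\}/{\pm1}$, which is smoothed by $\{q=t\}/{\pm1}$. In the third
it is $\C^3/\mu_3$, which is rigid \cite{Sch}. Thus a restriction on the dimension
is needed, and one is made in \cite[Proposition 27]{AS}. We make the same one:
\emph{from now on, $n=\dim X\geq4$.}

\para
For a flow $r\neq0$, let $P(r)\subseteq Q_1$ be its support, $E(r)$ the complement of
$P(r)$, and $B(r)$ the set of vertices not touched by $P(r)$. The orbit $O_r$
determines $P(r)$ and is determined by it. By the decomposition into paths, $B(r)$
consists of knots, and $P(r)$ is a connected graph on $Q_0\setminus B(r)$. Therefore
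\begin{equation}\label{eq-conn}
\pi\big(\Z^{P(r)}\big)=
\big\{w\in\Z^{Q_0\setminus B(r)}\ \big|\ \textstyle\sum_vw_v=0\big\}.
\end{equation}
The next two lemmas are elementary versions of
\cite[Lemma 22 and Proposition 11]{AS}.

\begin{lemma}\label{lem-supp}
A set $P\subseteq Q_1$ is the support of a non-zero flow if and only if it touches
every sink, and every knot it touches has both an incoming and an outgoing arrow
in $P$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, every arrow of $P$ extends within $P$ to a path from
the source to a sink. Let $w_i$ be the average of all paths in $P$ from $p^0$ to
$p^i$. A suitable multiple of $\sum m_iw_i$ is a flow with support $P$.
\end{proof}

\begin{lemma}\label{lem-chart}
For a flow $r\neq0$ we have $\codim O_r=\#E(r)-\#B(r)$. If $B(r)$ is empty, then
$X_r$ is smooth. If $B(r)$ is a single knot of valence four, then $X_r$ is the
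product of $\{q=0\}\subset\C^4$ with a smooth variety.
\end{lemma}

\begin{proof}
Write $E=E(r)$ and $B=B(r)$, and let $L=\{u\in\Z^E\mid\pi(u)|_B=0\}$. Since $Q$ is
connected and $B\neq Q_0$, these $\#B$ equations are independent. By
\eqref{eq-conn}, each $u\in L$ extends to an element of $\ker\pi$, so the restriction
map $M\to L$ is onto. The ring $A[x^{-r}]$ is spanned by the $x^u$ with $u\in M$ and
$u|_E\geq0$. Hence
\[
X_r\cong\Spec\C[L\cap\N^E]\times O_r ,
\]
and the first factor has dimension $\#E-\#B$. For $B=\emptyset$ it is an affine
space. For a single knot with incoming arrows $\alpha^1,\alpha^2$ and outgoing arrows
$\beta^1,\beta^2$, its ring is generated by the $z_{ij}=x^{[\alpha^i]+[\beta^j]}$,
subject to $q=0$, and by one free variable for each further arrow of $E$.
\end{proof}

\para\label{ideals}
For an arrow $\alpha$ and a vertex $v$, let $I_\alpha$ and $J_v$ be the ideals of $A$
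spanned by the $x^r$ such that $r$ uses $\alpha$, respectively touches $v$. The
remaining flows form a face of $S$, so these ideals define orbit closures
$D(\alpha)$ and $Z(v)$. For a sink $v$ we get $Z(v)=\{0\}$. By tightness and Lemma
\ref{lem-supp}, there is a flow with $E(r)=\{\alpha\}$ and $B(r)=\emptyset$. Hence
\emph{each $D(\alpha)$ is a divisor}.

\begin{lemma}\label{lem-count}
Let $r\neq0$ be a flow with $B=B(r)\neq\emptyset$, and let $c=\codim O_r$.
\begin{enumerate}
\item We have $c\geq\#B+2$.
\item If $c=3$, then $B=\{b\}$ for a simple knot $b$, and $O_r$ is open in $Z(b)$.
Every simple knot arises in this way, with $E(r)$ the set of its four arrows.
\item If $c=4$ and $\#B=2$, then $B$ consists of two non-simple knots joined by a
double arrow.
\item If $c=4$ and $O_r$ is open in some $Z(b)$, then $\#B=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $Q$ has no oriented cycles, some $b'\in B$ sends no arrow into $B$. The set
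$E(r)$ contains the arrows ending in $B$ and, in addition, those starting at $b'$.
So $\#E(r)\geq2\,\#B+2$.

(2) Here $B=\{b\}$ and $\#E(r)=4$, so $P(r)$ consists of all arrows not at $b$. It
touches every other vertex, so $b$ is simple by Lemma \ref{lem-supp}. For a simple
knot $b$, the same lemma provides a flow with this support.

(3) Let $B=\{b,b'\}$ with $b'$ as in (1). Equality holds in (1). So both knots have
valence four, and both arrows leaving $b$ end in $B$, that is, at $b'$. Thus neither
knot is simple.

(4) Otherwise $B=\{b\}$. Adding to $P(r)$ all arrows not at $b$ then preserves the
condition of Lemma \ref{lem-supp}. Since $P(r)$ is the largest support avoiding $b$,
the set $E(r)$ consists just of the arrows at $b$. Their number is even, so $c$ is
odd.
\end{proof}

By Lemmas \ref{lem-chart} and \ref{lem-count}, the only singular orbits of
codimension at most three are the open orbits of the $Z(b)$ with $b$ simple, and the
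transversal singularity along them is $q=0$. In particular, Lemma \ref{lem-depth}
applies to $X$.

\section{Deformations and smoothings}\label{deform}

\para
Put $V=Q_0\setminus\{p^0,p^1\}$. The following sequence is the heart of the proof.

\begin{proposition}\label{prop-euler}
There is an exact sequence of $M$-graded $A$-modules
\[
0\longrightarrow\tOm\longrightarrow\bigoplus_{\alpha\in Q_1}I_\alpha
\longrightarrow\bigoplus_{v\in V}J_v\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Consider the linear map
\[
\lambda:\C^{Q_1}\to\C^V,\qquad
\lambda(u)=\Big(\pi(u)-\frac{\pi(u)_{p^0}}{m}\,\theta\Big)\Big|_V .
\]
The vector in brackets vanishes at $p^0$ and has coordinate sum zero, so
$\ker\lambda=M_\C$. Extend $\lambda$ to an $A$-linear map $A^{Q_1}\to A^V$.

In degree $0$, all three modules vanish. In a degree $r\in S\setminus\{0\}$, the two
direct sums are $\C^{P(r)}$ and $\C^{V\setminus B(r)}$. Since $\theta$ vanishes at the
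knots, $\lambda$ maps the first space into the second. It is onto: extend a given
vector by $0$ at $p^0$, choose its value at $p^1$ to make the sum zero, and apply
\eqref{eq-conn}. The kernel $M_\C\cap\C^{P(r)}$ is the span of the smallest face
containing $r$. By (\ref{danilov}), this is the degree $r$ piece of $\tOm$.
\end{proof}

\begin{theorem}\label{th-T}
For $k=1,2$ there is an isomorphism of $M$-graded $A$-modules
\[
T^k_X\;\cong\bigoplus_{v\in V,\ \codim Z(v)=k+2}x^{-\one}\,\omega_{Z(v)} .
\]
\end{theorem}

\begin{proof}
Since $D(\alpha)$ is a divisor, Theorem \ref{th-dual} gives
$\Ext^j(I_\alpha,A)=\Ext^{j+1}(\cO_{D(\alpha)},A)=0$ for $j\geq1$. Lemma
\ref{lem-depth} and Proposition \ref{prop-euler} now yield
\[
T^k_X=\Ext^k(\tOm,A)=\bigoplus_{v\in V}\Ext^{k+1}(J_v,A)
=\bigoplus_{v\in V}\Ext^{k+2}(\cO_{Z(v)},A),
\]
and we apply Theorem \ref{th-dual} once more.
\end{proof}

\begin{example}
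For three double arrows in series, we have $n=4$, and $Z(v)=\{0\}$ for both knots.
So $T^1_X=0$ and $T^2_X=\C^2$, in agreement with \cite[Example 5]{AS}.
\end{example}

\para
Reading off the degrees, we recover Theorems 29, 31 and 32 of \cite{AS}.

\begin{corollary}\label{cor-deg}
\begin{enumerate}
\item $T^1_X$ is the direct sum of the modules $T(b)=x^{-\one}\omega_{Z(b)}$ for the
simple knots $b$. A basis of $T(b)$ is given by the $x^u$ such that $u\in M$ equals
$-1$ on the arrows at $b$ and is $\geq0$ on all others. These $u$ have height
$\geq0$, and those of height $0$ correspond bijectively to the by-passes of $b$.
\item If $u\in M$ is a non-negative linear combination of degrees occurring in
$T^1_X$, then $T^2_X$ vanishes in degree $u$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The decomposition and the bases come from Lemma \ref{lem-count}(2). The flow
$u+\one$ is non-zero, so $u$ has height $\geq0$. The bijection is $u\mapsto u+R_b$.

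(2) Otherwise $u=r-\one$, where $O_r$ has codimension four and is open in some
$Z(v)$. Since $u$ has height $\geq0$, we have $r\neq0$. By parts (4) and (3) of Lemma
\ref{lem-count}, $u$ equals $-1$ on an arrow between two non-simple knots. But by
(1), all degrees of $T^1_X$ are $\geq0$ on such an arrow.
\end{proof}

\para
A \emph{deformation} of $X$ will mean a flat analytic deformation of the germ $(X,0)$
over $(\C,0)$. It has \emph{degree $0$} if its equations are homogeneous for the
height, with the parameter $t$ of height $0$. A deformation of $\PP_Q$ is a flat
projective family over a disc with special fibre $\PP_Q$. In either case we speak of
a \emph{smoothing in codimension three} if the singular locus of the fibres has
codimension at least four for small $t\neq0$. The passage from Corollary
\ref{cor-deg} to such families is standard, but we spell it out because the
singularities of $X$ need not be isolated.

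\begin{lemma}\label{lem-lift}
Every $\xi\in T^1_X$ is the first order part of a deformation of $X$. If $\xi$ has
height $0$, then the deformation can be chosen of degree $0$.
\end{lemma}

\begin{proof}
Embed $X$ by the monomials $z_1,\dots,z_N$ of height one. Choose a row $f$ of
generators of its ideal and a matrix $g$ whose columns generate their relations, all
$M$-homogeneous. A flat deformation is given by liftings $F,G$ of $f,g$ with $FG=0$.

Write $\xi=\sum\xi_j$ with $\xi_j\neq0$ of degree $u_j$, and take parameters $t_j$ of
degree $-u_j$. The class $\sum t_j\xi_j$ gives homogeneous $F,G$ with $FG=0$ up to
terms of order two in the $t_j$. Suppose that $FG=0$ up to terms of order $k\geq2$.
For $|\nu|=k$, the coefficient of $t^\nu$ in $FG$ represents an obstruction in $T^2_X$
of degree $\sum\nu_ju_j$. It vanishes by Corollary \ref{cor-deg}(2), so homogeneous
corrections of order $k$ to $F$ and $G$ remove these terms. Passing to the limit and
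setting all $t_j=t$, we get
\[
(f+tf_1+t^2F')(g+tg_1+t^2G')=0 ,
\]
where $f_1,g_1$ are polynomial, $f_1$ represents $\xi$, and $F',G'$ have entries in
$\C[z][[t]]$.

By Artin's theorem \cite{Ar}, a finite system of analytic equations with a formal
solution has a convergent one. Applied to the unknowns $F',G'$, it gives the
deformation. If $\xi$ has height $0$, then the entries of $F',G'$ are forms of fixed
degrees in $z$, and we apply the theorem to their finitely many coefficients in
$\C[[t]]$ instead.
\end{proof}

\begin{theorem}\label{th-smooth}
Choose a monomial $\xi_b\in T(b)$ for each simple knot $b$. Any deformation of $X$
with first order part $\xi=\sum_b\xi_b$ is a smoothing in codimension three.
\end{theorem}

\begin{proof}
Let $y$ be a point of the open orbit of $Z(b)$. Near $y$, the variety $X$ is the
hypersurface $q=0$ in $\C^4\times\C^{n-3}$, so the family has an equation $q+th=0$.
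The class of $h$ in $T^1_{X,y}=\cO_{X,y}/(z_{ij})$ is $\xi$. The monomial $\xi_b$
generates this module, and the other summands of $\xi$ vanish near $y$. Hence $h$ is a
unit. After dividing $z_{11}$ and $z_{12}$ by $-h$, the equation becomes $q=t$. So
the fibres $X_t$ with $t\neq0$ are smooth near $y$.

Let $\Sigma$ be the closure of $\bigcup_{t\neq0}\Sing X_t$, an analytic set. Its
special fibre lies in $\Sing X$ and misses all orbits of codimension three, so it has
dimension at most $n-4$. By semicontinuity, the same holds for the nearby fibres.
\end{proof}

\para
For the converse we use the following fact \cite[Proposition 2.2]{Pe}: if a normal
variety $W$ satisfies $H^0(W,\cT^1_W)=0$, where
$\cT^1_W=\mathcal Ext^1(\Omega_W,\cO_W)$, then all deformations of $W$ over Artinian
rings are locally trivial.

\begin{theorem}\label{th-converse}
If some simple knot $b$ has no by-pass, then $\PP_Q$ has no smoothing in codimension
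three.
\end{theorem}

\begin{proof}
Let $U$ be the union of the charts $X_r$ with $r\neq0$ and $B(r)=\{b\}$. It is a
$\C^*$-bundle over an open set $W\subseteq\PP_Q$ whose singular locus has codimension
three. The sheaf $\cT^1_U$ is the restriction of $x^{-\one}\omega_{Z(b)}$, and
$H^0(W,\cT^1_W)$ is the height $0$ part of its $M$-graded module of sections.

Suppose that this part contains a monomial $x^{s-\one}$. Then $x^s$ is a character of
height one of the open orbit of $Z(b)$, and it vanishes along each boundary divisor
of $Z(b)$ that meets $U$. By parts (1) and (3) of Lemma \ref{lem-count}, the only
boundary divisor that can miss $U$ is $\{0\}$. If $\{0\}$ is a divisor, then $Z(b)$ is
a line with coordinate $x^s$, which vanishes there too. Hence $x^s\in\omega_{Z(b)}$,
and Corollary \ref{cor-deg}(1) produces a by-pass. This contradiction shows that
$H^0(W,\cT^1_W)=0$.

Now take any deformation of $\PP_Q$, and let $\Sigma$ be its relative singular locus,
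defined by the $(n-1)$-st Fitting ideal of the relative differentials. Modulo each
power of $t$, the family is locally a product along $W$, and hence so is $\Sigma$. By
the local criterion for flatness, $\Sigma$ is flat over the disc at the points of
$\Sing W$. Its nearby fibres thus have dimension at least
$\dim\Sing W=\dim\PP_Q-3$.
\end{proof}

\begin{corollary}[Altmann--van Straten]\label{cor-main}
Let $Q$ be a flag quiver with $\dim\PP_Q\geq3$, tight without loss of generality.
Then $X$ is smoothable in codimension three. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] every simple knot of $Q$ has a by-pass;
\item[(ii)] $X$ has a smoothing in codimension three of degree $0$;
\item[(iii)] $\PP_Q$ is smoothable in codimension three.
\end{enumerate}
\end{corollary}

\begin{proof}
Each $T(b)$ is non-zero, so Lemma \ref{lem-lift} and Theorem \ref{th-smooth} give the
first claim. Under (i), Corollary \ref{cor-deg}(1) lets us choose all $\xi_b$ of
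height $0$, which gives (ii). In a family as in (ii), the fibres and their singular
loci are cones, and applying $\Proj$ gives (iii). Finally, (iii) implies (i) by
Theorem \ref{th-converse}.
\end{proof}

\begin{example}
The quiver $Q^4$ of \cite{AS} is the arrow-disjoint union of the four paths
\[
p^0\to c\to b\to d\to p^1,\quad p^0\to a\to b\to p^1,\quad
p^0\to a\to c\to p^1,\quad p^0\to d\to p^1 .
\]
The knot $b$ is simple. A by-pass would have to reach $d$ from $a$ or $c$ without
touching $b$, which is impossible. So the sevenfold $\PP_Q$ stays singular in
codimension three under every small deformation, although its cone does not.
\end{example}

\end{document}
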